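\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Abelian trace-one cubics and Eisenstein integers]{On counting abelian trace-one cubics with Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Bhattacharya and O'Desky for the number of polynomials $t^3-t^2+at+b\in\ZZ[t]$ with Galois group $C_3$ and bounded root height. We obtain the same error term and correct the constant in the second main term. Two elementary counts in the Eisenstein integers take the place of toric geometry and adelic harmonic analysis.
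\end{abstract}

\maketitle

\section{Introduction}

Write $F$ for the collection of cubics $t^3-t^2+at+b\in\ZZ[t]$ whose Galois group is the cyclic group $C_3$. Throughout, $p$ runs over the primes $\equiv1\pmod 3$ and $q$ over the primes $\equiv 2\pmod 3$. Our purpose is to give a short and direct proof of the following theorem.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, as $H\to\infty$, the set $F$ contains
\[
CH^2\log H+\left(C\log\sqrt3+D-\frac{\pi}{3\sqrt3}\right)H^2+O_\varepsilon(H^{1+\varepsilon})
\]
polynomials with $\max(|a|^{1/2},|b|^{1/3})\le H$. Here
\[
C=\frac{4\pi^2}{81}\prod_q\left(1-\frac1{q^2}\right)\prod_p\left(1-\frac3{p^2}+\frac2{p^3}\right)
\]
and, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:D}
\begin{split}
\frac DC={}&2\gamma+\log(2\pi)-3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}\\
&-\frac12+\frac12\log3+\sum_q\frac{\log q}{q^2-1}+3\sum_p\frac{(p-1)\log p}{p^3-3p+2}.
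\end{split}
\end{equation}
\end{theorem}

This is the main theorem of Bhattacharya and O'Desky \cite[Theorem~1]{BO}, with one necessary correction. In \cite{BO} the second line of \eqref{eq:D} is printed as
\begin{equation}\label{eq:printed}
\frac98\log3+\frac94\sum_q\frac{\log q}{q^2-1}+\frac{27}4\sum_p\frac{(p+1)\log p}{p^3-3p+2}.
\end{equation}
That number is strictly larger, so the formula is false with the printed value of $D$. Remark~\ref{rem:D} explains the difference and gives a numerical check. The constant $C$ and the error term are those of \cite{BO}.

The proof rests on an exact count for each value of $a$. Let $r(n)$ be the number of ideals of norm $n$ in the ring of integers of $E=\QQ(\sqrt{-3})$.

\begin{theorem}\label{thm:exact}
Every member of $F$ has $a\le0$. Given an integer $a\le 0$, put $n=1-3a$. Then there are exactly
\[
\tfrac12\bigl(r(n^3)-r(n)\bigr)
\]
integers $b$ for which $t^3-t^2+at+b$ lies in $F$.
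\end{theorem}

This is a closed form of \cite[Theorem~2]{BO}: the divisor sum there equals $r(n^3)$, and the ellipse there has $3r(n)$ integral points.

\subsection*{A Diophantine equation}

For $n\geq 1$ let $d_n$ be the number of $(a,b,\delta)\in\ZZ^3$ satisfying
\begin{equation}\label{eq:surface}
\delta^2=\disc(t^3-t^2+at+b),\qquad 1-3a=n.
\end{equation}
The generating series of these numbers is the height zeta function of \cite[Theorem~3]{BO}, after the variable is rescaled.

\begin{theorem}\label{thm:zeta}
We have $d_n=r(n^3)$ if $3\nmid n$, and $d_n=0$ otherwise. For $\re s>1$,
\[
Z(s):=\sum_{n\ge1}d_nn^{-s}=\zeta_E(s)^2G(s),
\]
where $\zeta_E$ is the Dedekind zeta function of $E$ and
\[
G(s)=(1-3^{-s})^2\prod_q(1-q^{-2s})\prod_p(1-3p^{-2s}+2p^{-3s}).
\]
The function $G$ is holomorphic for $\re s>\frac12$ and bounded in each half-plane $\re s\ge\frac12+\varepsilon$.
\end{theorem}

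\subsection*{Relation to earlier work}

In \cite{BO} cubics are treated as integral points of a singular toric surface, through a moduli space of $C_3$-algebras. The series $Z(s)$ is then computed from toric heights, local Fourier transforms and Poisson summation on an adelic torus. O'Desky has since applied this method to cubics with a fixed root field \cite{O1} and to cyclic polynomials of higher degree \cite{O2}. We know of no other proof of Theorem~\ref{thm:main}.

Here we observe that \eqref{eq:surface} is the norm equation $m^2+27\delta^2=4n^3$ with a congruence on $m$ modulo $27$, and that this congruence only fixes the sign of $m$. The solutions are therefore just the ideals of norm $n^3$. The norm equation itself is classical. Chow and Dietmann \cite{CD} factored it in the Eisenstein integers to bound the number of monic $C_3$-cubics in a box, and Xiao \cite{X} improved their bound and also counted such cubics up to translation. Congruences modulo $27$ of this kind appear in \cite{BS}. A parametrization by $E^\times$, and the removal of reducible cubics by counting lattice points, are already in \cite{BO}.

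\subsection*{Further remarks}

The analytic half of the argument is classical in substance. Sums of $r(n^3)$ were estimated for all quadratic fields by K\"uhleitner and Nowak \cite{KN}, and we use the same Euler product and the same contour method. The error term depends on a mean square bound for $\zeta_E$, which is known in sharper forms \cite{Mo,Mu}. To keep the paper self-contained we prove the weak form that we need, by applying Plancherel's theorem to Hecke's integral along a rotated ray, in the manner of \cite[Chapter~VII]{T}. No result of \cite{BO} or \cite{KN} is used in the proofs.

We may assume $0<\varepsilon<\frac14$. Implied constants depend at most on $\varepsilon$.

\section{The Eisenstein parametrization}

Let $\omega=\frac12(-1+\sqrt{-3})$ and $\OO=\ZZ[\omega]$. The ring $\OO$ is a principal ideal domain, and its six units represent the six classes of $(\OO/3\OO)^\times$. Hence an ideal prime to $3$ has exactly one generator $\equiv1\pmod{3}$, and exactly three generators $\equiv1\pmod{1-\omega}$.

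The function $r$ is multiplicative, with
\begin{equation}\label{eq:r}
r(3^k)=1,\qquad r(p^k)=k+1,\qquad r(q^k)=\tfrac12\bigl(1+(-1)^k\bigr).
\end{equation}
In particular $r(n)\ll n^\varepsilon$, and $r(n)=r(n^3)=0$ when $n\equiv2\pmod3$.

\begin{proposition}\label{prop:param}
If $n\ge1$ and $n\equiv1\pmod3$, then $d_n=r(n^3)$.
\end{proposition}

\begin{proof}
Let $f=t^3-t^2+at+b$ with $1-3a=n$, and put $m=3n-1-27b$. Then $27f\bigl(\frac{t+1}3\bigr)=t^3-3nt-m$, so $27\disc f=4n^3-m^2$. Thus $d_n$ is the number of integer solutions $(m,\delta)$ of
\begin{equation}\label{eq:norm}
m^2+27\delta^2=4n^3
\end{equation}
with $m\equiv3n-1\pmod{27}$. This congruence is equivalent to $m\equiv-1\pmod3$. Indeed, \eqref{eq:norm} gives
\[
(m-3n+1)(m+3n-1)=(n-1)^2(4n-1)-27\delta^2\equiv0\pmod{27},
\]
and the second factor on the left is prime to $3$ when $m\equiv-1\pmod 3$.

The elements of $1+3\OO$ are the numbers $\alpha=\frac12(m+3\delta\sqrt{-3})$ with $m\equiv-1\pmod3$ and $m\equiv\delta\pmod2$. Equation \eqref{eq:norm} implies the parity condition, and it says that $|\alpha|^2=n^3$. So $d_n$ counts the $\alpha\equiv 1\pmod 3$ of norm $n^3$, and there is one of these for each ideal of norm $n^3$.
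\end{proof}

\section{The root height}

For the cubics we are counting, the height is determined by $a$ alone.

\begin{lemma}\label{lem:height}
If $t^3-t^2+at+b\in F$, then $a\le0$ and $|b|^{1/3}\le|a|^{1/2}$.
\end{lemma}

\begin{proof}
The discriminant is a square, so the roots $x,y,z$ are real. From $x^2+y^2+z^2=1-2a$ we get $a\le0$. The inequality of arithmetic and geometric means gives $|b|^{2/3}\le\frac13(1+2|a|)$. This is at most $|a|$ if $a\ne0$, and it forces $b=0$ if $a=0$.
\end{proof}

\section{The height zeta function}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By definition $d_n=0$ unless $n\equiv1\pmod3$, so the first assertion follows from Proposition~\ref{prop:param} and \eqref{eq:r}. Since $\sum_{k\geq 0}(3k+1)x^k=(1+2x)/(1-x)^2$, we obtain
\[
Z(s)=\prod_p\frac{1+2p^{-s}}{(1-p^{-s})^2}\prod_q\frac1{1-q^{-2s}},\qquad
\zeta_E(s)=\frac1{1-3^{-s}}\prod_p\frac1{(1-p^{-s})^2}\prod_q\frac1{1-q^{-2s}}.
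\]
The identity $(1+2x)(1-x)^2=1-3x^2+2x^3$ now gives $Z=\zeta_E^2G$. The product defining $G$ converges absolutely and uniformly for $\re s\ge\frac12+\varepsilon$.
\end{proof}

To sum the coefficients $d_n$ we need to bound $\zeta_E$ on average.

\begin{lemma}\label{lem:mean}
Uniformly for $T\ge1$ and $\frac12\le\sigma\le2$,
\[
\int_T^{2T}|\zeta_E(\sigma+i\tau)|^2\,d\tau\ll T^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $c=2\pi/\sqrt3$ and $\phi(y)=\sum_{n\ge1}r(n)e^{-cny}$ for $\re y>0$. Then $1+6\phi(y)=\sum_{\alpha\in\OO}e^{-cy|\alpha|^2}$ is the theta series of the hexagonal lattice of covolume one, and it satisfies the classical transformation law $1+6\phi(1/y)=y(1+6\phi(y))$.

Let $\lambda=e^{i(\pi/2-1/T)}$. For $\re s>1$ we have $(c\lambda)^{-s}\Gamma(s)\zeta_E(s)=\int_0^\infty\phi(\lambda x)x^{s-1}dx$. Applying the transformation law on $0<x<1$ gives
\[
(c\lambda)^{-s}\Gamma(s)\zeta_E(s)=\int_1^\infty\phi(\lambda x)x^{s-1}dx+\bar\lambda\int_1^\infty\phi(\bar\lambda x)x^{-s}dx+\frac{\bar\lambda}{6(s-1)}-\frac1{6s}.
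\]
Both integrals are entire, so this holds for all $s\ne0,1$.

Take $s=\sigma+i\tau$ with $T\le\tau\le2T$. Stirling's formula $|\Gamma(s)|\asymp\tau^{\sigma-1/2}e^{-\pi\tau/2}$ shows that the left side has modulus $\asymp T^{\sigma-1/2}|\zeta_E(s)|$. The last two terms on the right are $O(1)$. To each integral we apply Plancherel's formula
\[
\int_{-\infty}^{\infty}\left|\int_1^\infty g(x)x^{u-1\pm i\tau}dx\right|^2d\tau=2\pi\int_1^\infty|g(x)|^2x^{2u-1}dx,
\]
with $u=\sigma$ and $u=1-\sigma$ respectively. Since $|\phi(\bar\lambda x)|=|\phi(\lambda x)|$ and $x^{1-2\sigma}\le x^{2\sigma-1}\ll T^{2\sigma-1}e^{x/T}$ for $x\geq1$, this yields
\[
\int_T^{2T}|\zeta_E(\sigma+i\tau)|^2d\tau\ll T+\int_1^\infty|\phi(\lambda x)|^2e^{x/T}dx
=T+\sum_{m,n\ge1}r(m)r(n)\frac{e^{-w_{m,n}}}{w_{m,n}},
\]
where $w_{m,n}=c(m\lambda+n\bar\lambda)-1/T$. From $c\sin(1/T)\ge2/T$ and $c\cos(1/T)\ge1$ we get
\[
\re w_{m,n}\ge(m+n)/T,\qquad|\im w_{m,n}|\ge|m-n|.
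\]
Use the first bound for $1/|w_{m,n}|$ when $m=n$, and the second when $m\ne n$. The terms with $m+n=k$ then contribute $\ll k^{\varepsilon/2}e^{-k/T}(T/k+\log k)$, and the sum of this over $k$ is $\ll T^{1+\varepsilon}$.
\end{proof}

\begin{proposition}\label{prop:sum}
With $C$ and $D$ as in Theorem~\ref{thm:main}, for $X\ge2$ we have
\[
\sum_{n\le X}d_n=\tfrac13CX\log X+\tfrac23DX+O(X^{1/2+\varepsilon}).
\]
\end{proposition}

\begin{proof}
Integrating Lemma~\ref{lem:mean} over $\sigma$, we find $T\in[X^2,2X^2]$ with $\int_{1/2}^2|\zeta_E(\sigma\pm iT)|^2d\sigma\ll X^{2\varepsilon}$. As $d_n\ll n^\varepsilon$ and $T\geq X^2$, the truncated Perron formula \cite[Corollary~5.3]{MV} reads
\[
\sum_{n\le X}d_n=\frac1{2\pi i}\int_{2-iT}^{2+iT}\zeta_E(s)^2G(s)\frac{X^s}s\,ds+O(X^\varepsilon).
\]
Move the segment to $\re s=\frac12+\varepsilon$. The function $G$ is bounded in the region crossed, and the only pole there is $s=1$. The horizontal sides contribute $\ll X^{2+2\varepsilon}/T\le X^{2\varepsilon}$. By Lemma~\ref{lem:mean} on dyadic intervals, the new vertical side contributes $\ll X^{1/2+\varepsilon}T^\varepsilon\ll X^{1/2+3\varepsilon}$. Since $\varepsilon$ is arbitrary, it only remains to find the residue.

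Write $\zeta_E(s)=\zeta(s)L(s)$, where $L$ is the $L$-function of the nontrivial character modulo $3$, so that $L(1)=\pi/(3\sqrt3)$. Then
\begin{equation}\label{eq:res}
\Res_{s=1}\ Z(s)\frac{X^s}s=L(1)^2G(1)\,X\left(\log X+2\gamma+2\frac{L'}L(1)+\frac{G'}G(1)-1\right).
\end{equation}
The product for $G$ gives $L(1)^2G(1)=C/3$ and
\[
\frac12\,\frac{G'}G(1)=\frac12\log3+\sum_q\frac{\log q}{q^2-1}+3\sum_p\frac{(p-1)\log p}{p^3-3p+2}.
\]
We also have the classical evaluation
\[
\frac{L'}L(1)=\gamma+\log\frac{2\pi}3-\frac{L'}L(0)=\gamma+\log(2\pi)-3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}.
\]
Here the first equality is the logarithmic derivative of the functional equation of $L$. The second follows from $L(s)=3^{-s}(\zeta(s,\frac13)-\zeta(s,\frac23))$ and the Hurwitz zeta values $\zeta(0,x)=\frac12-x$ and $\zeta'(0,x)=\log\Gamma(x)-\frac12\log(2\pi)$ \cite[\S13.21]{WW}. Comparing with \eqref{eq:D}, we see that the bracket in \eqref{eq:res} is $\log X+2D/C$.
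\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:exact}}

We first count the solutions that come from reducible cubics.

\begin{lemma}\label{lem:red}
Let $n\ge1$ with $n\equiv1\pmod 3$. Exactly $r(n)$ solutions of \eqref{eq:surface} have $f=t^3-t^2+at+b$ reducible.
\end{lemma}

\begin{proof}
Such an $f$ has three integer roots. Indeed, if $f=(t-x)g$ with $x\in\ZZ$, then $\delta^2=g(x)^2\disc g$, so either $g(x)=0$ or $\disc g$ is a square. The solutions in question are therefore the images of the integer triples with
\[
x+y+z=1,\qquad xy+yz+zx=a
\]
under the map $b=-xyz$, $\delta=(x-y)(y-z)(z-x)$. This map is three-to-one. If the roots are distinct, three of their six orderings give each sign of $\delta$. Otherwise exactly two roots coincide, because their sum is $1$, and there are three orderings in all.

Now $(x,y,z)\mapsto\beta=x+y\omega+z\omega^2$ maps $\ZZ^3$ onto $\OO$ with kernel $\ZZ(1,1,1)$, and $\beta\equiv x+y+z\pmod{1-\omega}$. So it is a bijection from the triples of sum $1$ to the elements $\beta\equiv1\pmod{1-\omega}$. For these triples $|\beta|^2=1-3(xy+yz+zx)$. Each ideal of norm $n$ has three such generators $\beta$, so there are $3r(n)$ triples, and they give $r(n)$ solutions.
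\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:height} gives $a\le0$. A cubic has Galois group $C_3$ exactly when it is irreducible and its discriminant is a square, necessarily nonzero. Each member of $F$ thus gives two solutions $(a,b,\pm\delta)$ of \eqref{eq:surface}, and every solution with irreducible cubic arises in this way. By Proposition~\ref{prop:param} and Lemma~\ref{lem:red} there are $r(n^3)-r(n)$ such solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=3H^2+1$. By Lemma~\ref{lem:height}, the height condition on a member of $F$ is equivalent to $1-3a\le X$. By Theorems~\ref{thm:exact} and~\ref{thm:zeta}, the number we want is
\[
\frac12\sum_{n\le X}d_n-\frac12\sum_{n\le X,\ 3\nmid n}r(n).
\]
By Proposition~\ref{prop:sum}, the first term is
\[
CH^2\log H+(C\log\sqrt3+D)H^2+O(H^{1+2\varepsilon}).
\]
The second sum counts the points of $1+3\OO$ in the disc of radius $\sqrt X$ about $0$. The lattice $3\OO$ has covolume $9\sqrt3/2$, so
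\[
\frac12\sum_{n\le X,\ 3\nmid n}r(n)=\frac{\pi X}{9\sqrt3}+O(\sqrt X)=\frac{\pi}{3\sqrt3}H^2+O(H).
\]
Subtracting, and replacing $\varepsilon$ by $\varepsilon/2$, proves the theorem.
\end{proof}

\begin{rem}\label{rem:D}
The printed expression \eqref{eq:printed} differs from the second line of \eqref{eq:D} in three ways. It omits the term $-\frac12$, which comes from the factor $1/s$ in \eqref{eq:res}. It multiplies $\frac12G'(1)/G(1)$ by $\frac94$. Finally, it has $p+1$ in place of $p-1$.

Numerically $C\approx0.3137$ and $D/C\approx1.57$, whereas the printed value of $D/C$ is about $3.58$. For $H=10$, Theorem~\ref{thm:exact} gives exactly $82$ polynomials. The main terms of Theorem~\ref{thm:main} give about $78$, and with the printed constant they give about $141$.
\end{rem}

\begin{rem}
Let $S(X)=\sum_{n\le X}r(n^3)$. By \eqref{eq:r} we have $\sum_{n\le X}d_n=S(X)-S(X/3)$. K\"uhleitner and Nowak \cite[Corollary~2]{KN} proved that
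\[
S(X)=AX\log X+BX+O\bigl(X^{1/2}(\log X)^3(\log\log X)^2\bigr)
\]
for certain constants $A$ and $B$. Quoting this in place of Lemma~\ref{lem:mean} sharpens the error term in Theorem~\ref{thm:main} to $O\bigl(H(\log H)^3(\log\log H)^2\bigr)$.
\end{rem}

\end{document}
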